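\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{An explicit construction of complexes of nearly maximum diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bohman and Newman used the differential equations method to show that a $d$-dimensional simplicial complex on $n$ vertices can have diameter $(\frac{1}{d\cdot d!}-(\log n)^{-\epsilon})n^d$ for any $\epsilon<1/d^2$, which matches the volume bound to first order. We give a short deterministic proof of their theorem, with the logarithmic error replaced by $O(n^{-1/(d+1)})$. The complex is written down explicitly, and the only tools are the pigeonhole principle and the Chinese remainder theorem.
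\end{abstract}

\section{Introduction}

Let $X$ be a pure $d$-dimensional simplicial complex. Its \emph{dual graph} has a node for each facet, and two facets are adjacent when they have exactly $d$ vertices in common. When this graph is connected, $X$ is called \emph{strongly connected}, and the diameter of the graph is called the \emph{diameter} of $X$. We write $H_s(n,d)$ for the largest diameter of a strongly connected $d$-dimensional complex on $n$ vertices. Throughout, $d\ge2$ is fixed and implied constants may depend on $d$.

Santos \cite{Santos} studied $H_s(n,d)$ as a combinatorial relative of the Hirsch problem on diameters of polytopes. He gave a lower bound of order $n^{2(d+1)/3}$ and the upper bound
\[
H_s(n,d)\le \frac1d\binom nd\le\frac{n^d}{d\cdot d!}.
\]
The upper bound is a count of $(d-1)$-faces: there are at most $\binom nd$ of them, and every step of a shortest path in the dual graph brings $d$ new ones.

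Criado and Santos \cite{CS} showed that $H_s(n,d)=\Theta(n^d)$ by a construction over finite fields, whose constant falls short of the upper bound by a factor exponential in $d$. Criado and Newman \cite{CN} reduced this factor to $O(d^2)$ with the Lov\'asz Local Lemma. Bohman and Newman \cite[Theorem 1]{BN} then removed it. By analyzing a random greedy process, they obtained complexes whose dual graph is a path of length at least
\begin{equation}\label{eq:BN}
\left(\frac1{d\cdot d!}-(\log n)^{-\epsilon}\right)n^d
\end{equation}
for every $\epsilon<1/d^2$ and all large $n$.

Several other proofs of the first-order asymptotics are now known. As noted in \cite{PRS,GPRS}, the asymptotics follow, without an explicit error term, from earlier work of D\k{e}bski, Lonc and Rz\k{a}\.zewski \cite{DLR} on harmonious colorings. Gould and Kelly \cite{GK} obtained the relative error $n^{-1/d+o(1)}$ from their hypergraph matching theorem, which rests on the R\"odl nibble. Parczyk, Rathke and Szab\'o \cite{PRS} determined $H_s(n,2)$ by explicit constructions. Finally, Glock, Parczyk, Rathke and Szab\'o \cite{GPRS} determined $H_s(n,d)$ exactly for every $d$ and all large $n$, using iterative absorption and results from design theory.

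Our aim is a proof of \eqref{eq:BN}, in every dimension, that needs none of this machinery. The argument gives a little more.

\begin{theorem}\label{thm:main}
For each $d\ge2$ there is a constant $C$ such that, for all sufficiently large $n$, some pure $d$-dimensional simplicial complex with exactly $n$ vertices has as its dual graph a path of length at least
\[
\left(\frac1{d\cdot d!}-Cn^{-1/(d+1)}\right)n^d .
\]
In particular, for every fixed $\epsilon$ and all sufficiently large $n$, both the length of this path and $H_s(n,d)$ are at least \eqref{eq:BN}.
\end{theorem}

The closest earlier construction is that of Criado and Santos \cite{CS}. They color the terms of a linear recurrence cyclically and take runs of $d+1$ consecutive terms as facets. We keep the idea of a cyclically colored arithmetic sequence. The new ingredient is a family of arrays modulo $d$ that lets many such sequences share the same vertices and together use almost every $(d-1)$-face.

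Section~\ref{sec:construction} describes the construction, Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:closing} contains some closing remarks.

\section{A deterministic complex construction}\label{sec:construction}

As in \cite{CS,CN,BN}, the facets of our complex are the sets of $d+1$ consecutive letters of a long word. A \emph{window} of a word is a set of $d+1$ consecutive positions, and a \emph{slot} is a $d$-element subset of a window. A set of positions \emph{carries} the set of letters written in those positions. We call a family of words, each of length at least $d+1$, \emph{good} if
\begin{itemize}
\item every window carries $d+1$ distinct letters, and
\item no two slots, in the same word or in different words, carry the same set.
\end{itemize}
A single good word is an extra-tight trail in the language of \cite{GPRS}. It suffices to find a good family with few words, because words can be linked using spare vertices. Spending extra colors to reassemble pieces is a familiar device in harmonious coloring; see \cite{EM,DLR}.

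\begin{lemma}\label{lem:link}
Suppose there is a good family of $K\ge1$ words of length $L$ over an alphabet $V$, and let $n\ge|V|+2dK$. Then some pure $d$-dimensional complex with exactly $n$ vertices has as its dual graph a path of length at least $KL$.
\end{lemma}

\begin{proof}
Regard $V$ as a subset of $\{1,\dots,n\}$, and call an element of $\{1,\dots,n\}$ \emph{spare} if it occurs in none of the words. Write the words one after another, following each with a run of at least $2d$ spare letters, so that every spare letter is used exactly once. We claim that the resulting word is good.

Consider a spare letter $u$. The positions within distance $d$ of $u$ meet at most one of the original words, and they do so in at most $d$ consecutive positions. Hence they hold pairwise distinct letters. So every window containing $u$ carries distinct letters, and every slot containing $u$ is determined by the set it carries. A window or slot with no spare letter is a window or slot of one of the original words, where the hypothesis applies. This proves the claim.

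Let $N\ge KL+2d$ be the length of the new word, and let $F_1,\dots,F_{N-d}$ be the sets carried by its windows, in order. Since the word is good, the common $d$-element subsets of $F_s$ and $F_t$ correspond to the common slots of the two windows. There is exactly one such slot if $|s-t|=1$, and there is none if $|s-t|\ge2$. Thus the $F_t$ are distinct, and they generate a complex whose dual graph is a path of length $N-d-1\ge KL$. Each of the $n$ letters is a vertex of this complex.
\end{proof}

We now construct the family. Fix an integer $m\ge d+1$ and a positive integer $q\equiv1\pmod{d!}$. There are three ingredients.

\paragraph{Blocks.}
Following Graham and Sloane \cite{GS}, sort the $(d+1)$-element subsets of $\Z_m$ by their sum, and let $\cB$ be a largest class. We call its members \emph{blocks}, and we fix an ordering $b_0,\dots,b_d$ of each block. Any $d$ elements of a block determine the remaining one. Therefore
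\begin{equation}\label{eq:blocks}
\frac1m\binom m{d+1}\le|\cB|\le m^d .
\end{equation}

\paragraph{Arrays.}
Let $\cA$ be the set of arrays $A=(a_{ij})$ with entries in $\Z_d$, indexed by the pairs $i\ne j$ in $\{0,\dots,d\}$, in which every column sums to zero:
\begin{equation}\label{eq:columns}
\sum_{i\,:\,i\ne j}a_{ij}=0\qquad\text{for }j=0,\dots,d.
\end{equation}
Each of the $d+1$ columns has $d-1$ free entries, so $|\cA|=d^{d^2-1}$.

\paragraph{Moduli.}
Put $p_i=q+i\cdot d!$ for $0\le i\le d$. As in G\"odel's coding of sequences \cite{Godel}, these numbers are pairwise coprime. Indeed, a prime dividing two of them divides their difference, so it is at most $d$ and divides $d!$. This is impossible because $p_i\equiv1\pmod{d!}$.

\paragraph{The words.}
Our alphabet is
\[
V=\Z_m\times\Z_d^{\,d}\times\{0,1,\dots,p_d-1\}.
\]
For each block $B=\{b_0,\dots,b_d\}\in\cB$ and each array $A\in\cA$ we define a word $w(B,A)$ of length $(d+1)q^d$. Its positions are the pairs $(r,i)$ with $0\le r<q^d$ and $0\le i\le d$, in lexicographic order. The letter in position $(r,i)$ is
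\begin{equation}\label{eq:letter}
\Bigl(\;b_i,\quad (a_{ij}+r)_{j\ne i},\quad r\bmod p_i\;\Bigr).
\end{equation}
Here the middle coordinate is row $i$ of $A$, listed in increasing order of $j$, with $r$ added to each entry modulo $d$.

The word runs through the block $B$ in rounds numbered by $r$. By the Chinese remainder theorem, any $d$ letters from a single round determine $r$. A slot, however, may straddle two rounds, and we must know where the break falls before we can apply that theorem. The middle coordinate supplies this information.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The theorem follows from one property of the construction.

\begin{lemma}\label{lem:key}
The words $w(B,A)$, for $B\in\cB$ and $A\in\cA$, form a good family.
\end{lemma}

We first deduce the theorem by choosing $m$ and $q$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be large and put $m=\lfloor n^{1/(d+1)}\rfloor$. The number of words is $K=d^{d^2-1}|\cB|$. It does not depend on $q$, and by \eqref{eq:blocks} it is $O(n^{d/(d+1)})$. Let $q$ be the largest integer with $q\equiv1\pmod{d!}$ and
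\[
|V|+2dK=m\,d^d(q+d\cdot d!)+2dK\le n .
\]
By maximality, $m\,d^dq=n-O(n^{d/(d+1)})$, and in particular $q$ is positive. Also $d^dq\le n/m=O(n^{d/(d+1)})$, so
\[
(m-d)\,d^dq=n-O(n^{d/(d+1)}).
\]
Lemmas \ref{lem:link} and \ref{lem:key} give a pure $d$-dimensional complex with exactly $n$ vertices whose dual graph is a path of length at least $K(d+1)q^d$. By \eqref{eq:blocks},
\[
K(d+1)q^d\;\ge\;\frac{d^{d^2-1}}m\binom m{d+1}(d+1)q^d
\;\ge\;\frac{\bigl((m-d)\,d^dq\bigr)^d}{d\cdot d!}
\;=\;\frac{n^d}{d\cdot d!}-O\bigl(n^{d-1/(d+1)}\bigr).
\]
The last assertion of the theorem holds because $n^{-1/(d+1)}=o((\log n)^{-\epsilon})$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

The window starting at position $(r,k)$ consists of the positions $(r,i)$ with $i\ge k$ and the positions $(r+1,i)$ with $i<k$. The letters in these positions have the distinct first coordinates $b_0,\dots,b_d$, so the first condition for a good family holds.

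A slot in this window omits one index $j$ and consists of positions $(r_i,i)$ for $i\ne j$. Let $\rho$ be the least of the $r_i$, so that $0\le\rho<q^d$. Listed in increasing order of $i$, the $r_i$ are
\begin{equation}\label{eq:shape}
\underbrace{\rho+1,\dots,\rho+1}_{e},\ \underbrace{\rho,\dots,\rho}_{d-e}
\qquad\text{for some }e\in\{0,\dots,d-1\}.
\end{equation}
Thus a slot of $w(B,A)$ is specified by $j$, $e$ and $\rho$. For the second condition, we show that the unordered set of $d$ letters carried by the slot determines $B$, $j$, $e$, $\rho$ and $A$.

\begin{enumerate}
\item The first coordinates form the set $B\setminus\{b_j\}$, which lies in only one block. This determines $B$, the omitted index $j$, and the index $i$ of each of the $d$ letters.

\item From the middle coordinate of the letter with index $i$, take the entry $a_{ij}+r_i$. By \eqref{eq:columns} and \eqref{eq:shape}, the sum of these $d$ entries is
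\[
\sum_{i\ne j}(a_{ij}+r_i)\equiv d\rho+e\equiv e\pmod d .
\]
This determines $e$, and hence each difference $r_i-\rho$.

\item Subtracting these differences from the third coordinates gives $\rho$ modulo $p_i$ for every $i\ne j$. These $d$ moduli are pairwise coprime, and their product is at least $q^d>\rho$. By the Chinese remainder theorem this determines $\rho$, and hence each $r_i$.

\item Subtracting $r_i$ from each entry of the corresponding middle coordinate gives row $i$ of $A$ for every $i\ne j$. The column sums \eqref{eq:columns} then give row $j$. This determines $A$.
\end{enumerate}
Hence no two slots carry the same set. \qed

\section{Closing remarks}\label{sec:closing}

The error term in Theorem~\ref{thm:main} balances two losses. The blocks miss an $O(1/m)$ fraction of the $d$-element sets, and linking the words uses an $O(m^d/n)$ fraction of the vertices. The resulting error is smaller than that of \cite{BN} but larger than that of \cite{GK}, and the exact value of $H_s(n,d)$ for large $n$ is known from \cite{GPRS}. What is gained here is an explicit complex and an elementary proof. It would be interesting to find a construction of similar length that comes within $O(n^{d-1})$ of the volume bound.

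Bohman and Newman \cite{BN} also determine the first-order asymptotics of the maximum diameter of a pseudomanifold, a separate result that we have not treated. Their lower bound there uses words in which the $d$-element subsets of windows of length $d+2$ carry distinct sets. The moduli adapt directly to longer windows, but the blocks and the arrays both rely on a slot omitting only one index, and they would need to be replaced.

\end{document}
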